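\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\newcommand{\znb}[2]{{\bm{[}#1; #2\bm{]}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of the strong Pytkeev property]{A direct proof of the strong Pytkeev property in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Tsaban and Zdomskyy that
$C_k(X)$ has the strong Pytkeev property whenever $X$ is Polish.
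The proof works for all separable metrizable $X$, and also for functions
with values in a separable metrizable space.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_k(X)$ be the group of continuous real-valued functions on a space $X$,
with the compact-open topology, and let $\N=\{1,2,\dots\}$.
The basic neighborhoods of the zero function $\zero$ are
$$\znb{K}{n}=\{f\in C_k(X) : |f(x)|<1/n \mbox{ for all } x\in K\},$$
where $K\sbst X$ is compact and $n\in\N$.

A space $Z$ has the \emph{strong Pytkeev property} \cite{TZ} if one can assign to every
$z\in Z$ a countable family $\cN$ of subsets of $Z$ so that, whenever
$z\in\cl{A}\sm A$, every neighborhood of $z$ contains a set $N\in\cN$ with
$N\cap A$ infinite. In that case, the infinite sets of the form $N\cap A$ are countably
many subsets of $A$, and every neighborhood of $z$ contains one of them. The existence
of such subsets is the \emph{Pytkeev property} \cite{Pyt84}.

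Tsaban and Zdomskyy \cite{TZ} proved that $C_k(X)$ has the strong Pytkeev property
for all Polish $X$. They treat $\NN$ by constructing a finitely splitting tree, and
then represent $X$ as a compact-covering image of $\NN$.
Two other methods have since given more general results.
The first uses local bases indexed by $\NN$ or by similar directed sets; see
Gabriyelyan, K\c{a}kol and Leiderman \cite{GKL}, Banakh \cite{Ban19}, and Feng and
Nukala \cite{FN}. The second, more elementary, uses countable networks. It is due to
Banakh \cite{Ban15}, and was developed further by Banakh and Leiderman \cite{BL}.
In particular, it is known from \cite{Ban15} that completeness of $X$ is not needed.

The proof in Section \ref{RealSec} simplifies the second method.
It keeps Banakh's idea of enlarging a compact set by one point for each function,
and, as in \cite{TZ}, it passes through $k$-covers.
There are two changes. The added points are chosen in a single step, by their distance from the compact set.
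And they are chosen in $X\x(0,\infty)$ instead of $X$, so that all nonzero functions are
treated alike. The resulting argument has no recursive construction, no auxiliary
sequence of sets, and no division into cases, and it needs only basic facts about compact
sets in metric spaces. Remark \ref{compare} gives a detailed comparison.
In Section \ref{RangeSec}, the same argument gives Banakh's theorem for separable metrizable ranges.

\section{Real-valued functions}\label{RealSec}

An \emph{open $k$-cover} of a space $M$ is a family of proper open subsets of $M$
such that every compact subset of $M$ lies in one of them.

\begin{thm}\label{main}
Let $X$ be a separable metrizable space, for example a Polish space.
Then $C_k(X)$ has the strong Pytkeev property.
\end{thm}

The proof uses one lemma.

\begin{lem}\label{near}
Let $\cU$ be an open $k$-cover of a metric space $(M,d)$. Then every compact
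$K\sbst M$ has an open neighborhood which is contained in infinitely many members of $\cU$.
\end{lem}
\begin{proof}
We may assume that $K\neq\emptyset$. For each $U\in\cU$ containing $K$, the nonempty closed set
$M\sm U$ has positive distance from $K$, so we can pick
$$p_U\in M\sm U\quad\mbox{with}\quad d(p_U,K)<2\,d(M\sm U,K).$$
Let $L$ consist of $K$ and all the points $p_U$.
No member of $\cU$ contains $L$, so $L$ is not compact.
Since $K$ is compact, some neighborhood of $K$ must omit infinitely many points of $L$.
Thus, there is $\delta>0$ such that $d(p_U,K)\ge 2\delta$ for infinitely many $U$.
Each of these $U$ satisfies $d(M\sm U,K)>\delta$, and therefore contains
$\{p\in M : d(p,K)<\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By translation, we need only consider the point $\zero$.
Let $M=X\x(0,\infty)$, and let $\cB$ be a countable base for $M$, closed under finite unions.
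For $f\in C_k(X)$ and $V\sbst M$, put
$$U_f=\{(x,t)\in M : |f(x)|<t\},\qquad N(V)=\{f : V\sbst U_f\}.$$
We show that $\cN=\{N(V) : V\in\cB\}$ is as required.

Let $\zero\in\cl{A}\sm A$. Then $\{U_f : f\in A\}$ is an open $k$-cover of $M$.
Indeed, $U_f\neq M$ since $f\neq\zero$; and every compact subset of $M$ lies in a set
$C\x[1/m,\infty)$ with $C$ compact, and thus in $U_f$ for any $f$ in the nonempty set $A\cap\znb{C}{m}$.

Let $\znb{K}{n}$ be a basic neighborhood of $\zero$.
By Lemma \ref{near}, the compact set $K\x\{1/n\}$ has an open neighborhood $V$ which is
contained in $U_f$ for infinitely many $f\in A$. By compactness, we may shrink this neighborhood so that $V\in\cB$.
Then $N(V)\sbst\znb{K}{n}$, and $N(V)\cap A$ is infinite.
\end{proof}

\begin{rem}\label{compare}
Lemma \ref{near} shows that every separable metrizable space is \emph{nice} in the
sense of \cite{TZ}. It replaces both the combinatorics of $\NN$ and the representation
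theorem for Polish spaces used there.

The closest earlier proof is that of \cite[Theorem 2.2]{BL}, a local version of
\cite[Theorem 2.2]{Ban15}. Much of its length is due to its generality, and in the setting
of Theorem \ref{main} it reduces to the following steps.
Choose a decreasing sequence of sets $V_j$ converging to $K$, and check that the
sets $\znb{V_j}{n}$ (defined as for compact sets) exhaust $\znb{K}{n}$.
Assume, for a contradiction, that each of them has finite intersection with $A$.
Discard the functions in the first set. For each remaining $f\in A\cap\znb{K}{n}$,
take the last $j$ with $f\notin\znb{V_j}{n}$, and a point of $V_j$ witnessing this.
Finally, check that these indices tend to infinity, so that $K$ remains compact when the points are added.

The set $L$ in Lemma \ref{near} comes from this last step. The sequence $V_j$, the
exhaustion and the indices are replaced by the inequality defining $p_U$, and this choice
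needs no finiteness assumption. Nothing has to be discarded, because of the second coordinate:
$\{x : |f(x)|<1/n\}$ may equal $X$ for a nonzero $f$, but $U_f$ cannot equal $M$.
This also removes the two cases in the passage from covers to functions in \cite{TZ}.
\end{rem}

\section{Functions with other ranges}\label{RangeSec}

Coding a function by a subset of a product, as we did above, is a standard device
(see, e.g., \cite{WB}). With another code, the group structure of the range becomes unnecessary.

Let $C_k(X,Y)$ be the space of continuous maps from $X$ to $Y$, with the topology
generated by the sets $\{f : f[K]\sbst O\}$, for compact $K\sbst X$ and open $O\sbst Y$.
A family $\cN$ of subsets of a $T_1$ space $Z$ is a \emph{Pytkeev network} \cite{Ban15}
if every open set is a union of members of $\cN$ and, whenever $z\in\cl{A}\sm A$,
every neighborhood of $z$ contains a set $N\in\cN$ with $N\cap A$ infinite.
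Thus, a countable Pytkeev network witnesses the strong Pytkeev property at all points simultaneously.

\begin{thm}[Banakh \cite{Ban15}]\label{range}
If $X$ and $Y$ are separable and metrizable, then $C_k(X,Y)$ has a countable Pytkeev network.
\end{thm}
\begin{proof}
Let $M=X\x\N$. Take countable bases $\cB$ for $M$ and $\{W_n : n\in\N\}$ for $Y$, both
closed under finite unions. For $f\in C_k(X,Y)$ and $V\sbst M$, put
$$U_f=\{(x,n)\in M : f(x)\in W_n\},\qquad N(V)=\{f : V\sbst U_f\}.$$
A compact $C\sbst M$ is a finite union of compact sets $K\x\{n\}$, so $N(C)$ is open.
These sets form a base for $C_k(X,Y)$: They are closed under finite intersections,
and if $f[K]\sbst O$ with $K$ compact and $O$ open, then $f[K]\sbst W_n\sbst O$ for some $n$.

We show that $\{N(V) : V\in\cB\}$ is a Pytkeev network.
Let $g\in N(C)$, with $C$ compact. As $U_g$ is open, there is $V\in\cB$ with $C\sbst V\sbst U_g$,
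and every such $V$ satisfies $g\in N(V)\sbst N(C)$.

Assume, in addition, that $g\in\cl{A}\sm A$. Then $\{U_f\cap U_g : f\in A\}$ is an open
$k$-cover of $U_g$. Indeed, for each compact $D\sbst U_g$, the neighborhood $N(D)$ of $g$
meets $A$; and if $f(x)\neq g(x)$, then $(x,n)\in U_g\sm U_f$ for some $n$.
By Lemma \ref{near}, applied in the metrizable space $U_g$, the set $V$ above can be chosen
inside $U_f$ for infinitely many $f\in A$. Then $N(V)\cap A$ is infinite.
\end{proof}

By a theorem of Michael \cite{Michael}, a regular space $X$ is an \emph{$\aleph_0$-space}
exactly when there are a separable metrizable space $X'$ and a continuous map $\pi:X'\to X$
such that every compact subset of $X$ is the image of a compact subset of $X'$.

\begin{cor}[Banakh \cite{Ban15}]
If $X$ is an $\aleph_0$-space and $Y$ is separable and metrizable, then $C_k(X,Y)$ has a
countable Pytkeev network.
\end{cor}
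\begin{proof}
With $\pi$ as above, $f\mapsto f\circ\pi$ is an injection of $C_k(X,Y)$ into $C_k(X',Y)$,
and the subbasic open sets of $C_k(X,Y)$ are exactly the preimages of those of $C_k(X',Y)$.
It is therefore an embedding. The trace of a Pytkeev network on a subspace is a Pytkeev
network, so Theorem \ref{range} applies.
\end{proof}

Banakh's full theorem allows any range $Y$ with a countable Pytkeev network.
That case is not covered by the argument given here.

\begin{thebibliography}{00}

\bibitem{Ban15}
T.\ Banakh,
\emph{$\mathfrak{P}_0$-spaces},
Topology and its Applications \textbf{195} (2015), 151--173. arXiv:1311.1468.

\bibitem{Ban19}
T.\ Banakh,
\emph{Topological spaces with an $\omega^\omega$-base},
Dissertationes Mathematicae \textbf{538} (2019), 1--141. arXiv:1607.07978.

\bibitem{BL}
T.\ Banakh and A.\ Leiderman,
\emph{The strong Pytkeev property in topological spaces},
Topology and its Applications \textbf{227} (2017), 10--29. arXiv:1412.4268.

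\bibitem{FN}
Z.\ Feng and N.\ C.\ P.\ Nukala,
\emph{Sub-posets in $\omega^\omega$ and the strong Pytkeev$^*$ property},
arXiv:2104.15067 (2021).

\bibitem{GKL}
S.\ Gabriyelyan, J.\ K\c{a}kol, and A.\ Leiderman,
\emph{The strong Pytkeev property for topological groups and topological vector spaces},
Monatshefte f\"ur Mathematik \textbf{175} (2014), 519--542.

\bibitem{Michael}
E.\ Michael,
\emph{$\aleph_0$-spaces},
Journal of Mathematics and Mechanics \textbf{15} (1966), 983--1002.

\bibitem{Pyt84}
E.\ G.\ Pytkeev,
\emph{On maximally resolvable spaces},
Proceedings of the Steklov Institute of Mathematics \textbf{154} (1984), 225--230.

\bibitem{TZ}
B.\ Tsaban and L.\ Zdomskyy,
\emph{On the Pytkeev property in spaces of continuous functions (II)},
Houston Journal of Mathematics \textbf{35} (2009), 563--571. arXiv:math/0701249.

\bibitem{WB}
L.\ Wang and T.\ Banakh,
\emph{Baire category properties of function spaces with the Fell hypograph topology},
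arXiv:1903.09939 (2019).

\end{thebibliography}

\end{document}
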